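\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}{\underline{\mathbf{a}}}
\newcommand{\cv}{\underline{\mathbf{c}}}
\newcommand{\sv}{\underline{\mathbf{s}}}
\newcommand{\tv}{\underline{\mathbf{t}}}
\newcommand{\vv}{\underline{\mathbf{v}}}
\newcommand{\wv}{\underline{\mathbf{w}}}
\newcommand{\xv}{\underline{\mathbf{x}}}
\newcommand{\yv}{\underline{\mathbf{y}}}
\newcommand{\zv}{\underline{\mathbf{z}}}
\newcommand{\Fm}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Tm}{\underline{\mathbf{T}}}
\newcommand{\Xm}{\underline{\mathbf{X}}}
\newcommand{\Ym}{\underline{\mathbf{Y}}}
\newcommand{\Zm}{\underline{\mathbf{Z}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\SNR}{\mathsf{SNR}}
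\newcommand{\INR}{\mathsf{INR}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Generalized Degrees of Freedom Region of the
Network-Coded Cognitive Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two-user Gaussian Network-Coded Cognitive Interference Channel
(CIC), in which one transmitter has both messages and the other has only their
sum over a finite field. Hong and Caire determined its Generalized Degrees of
Freedom (GDoF) region by means of three coding schemes, built from nested
lattice codes, compute-and-forward and dirty-paper coding. We prove their
theorem with a single elementary scheme. The transmitters invert the channel,
and each receiver reads off the digits of a number in base $2p$ and reduces
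them modulo $p$. The only coding result needed is the Gilbert--Varshamov
bound, whose short proof is included. The same construction covers both corner
points and all interference levels. It also gives the exact region without
time-sharing, and the $2M$ degrees of freedom of the channel with $M$ antennas
per node.
\end{abstract}

\section{Introduction}

The effect of interference at high signal-to-noise ratio (SNR) is conveniently
measured by the Generalized Degrees of Freedom (GDoF), introduced in
\cite{Etkin} for the two-user Gaussian interference channel. In this framework
the interference-to-noise ratio grows as $\INR=\SNR^{\rho}$, and rates are
normalized by $\log\SNR$. The answer depends on what the transmitters know.
For the Cognitive Interference Channel (CIC), where one transmitter is given
both messages, it follows from the constant-gap results of \cite{Rini}.

Hong and Caire \cite{HC-conf,HC} proposed the Network-Coded CIC, in which a
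network-coded backhaul supplies the second transmitter with the finite-field
sum of the messages in place of its own message. They found the sum GDoF in
\cite{HC-conf} and the whole region in \cite[Thm.~4]{HC}, namely
\begin{equation}\label{eq:pentagon}
0\le d_1,d_2\le\max\{1,\rho\},\qquad d_1+d_2\le 1+\rho .
\end{equation}
To our knowledge, theirs is the only proof. Its converse is short. Its
achievability part rests on dithered high-dimensional nested lattice codes,
through the compute-and-forward theorem \cite{Nazer} and lattice dirty-paper
coding \cite{Costa,Zamir}. One scheme reaches the corner $(1,\rho)$. Two more,
which add superposition and successive decoding, reach $(\rho,1)$ for $\rho<1$
and for $\rho\ge1$. This leads us to ask: {\em can the whole region be reached
by one scheme, without lattice coding theorems?}

\subsection{Contributions}

We answer this question affirmatively, using two observations. Let $g_{ki}$ be
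the gain from transmitter $i$ to receiver $k$.

First, if the transmitters invert the channel so that the receivers see
$g_{11}t_1$ and $-g_{21}t_2$, then the input of transmitter 2 depends only on
the ordinary sum $t_1+t_2$. A sum modulo $p$ can be made into an ordinary sum
by changing one term by a multiple of $p$. Indeed, for
$u,v\in\{0,\ldots,p-1\}$, the integers $u$ and $(u\oplus v)-u$ add up to
$u\oplus v$, and the second is congruent to $v$. We apply this to every digit
of $t_1$ and $t_2$.

Second, each receiver has a {\em window} of digit positions that lie above its
noise and within the power budget. The shorter message goes in the overlap of
the two windows, and the longer one extends into the rest of its own window.
The region \eqref{eq:pentagon} follows by measuring two intervals and their
intersection, with no case distinction on $\rho$.

Several ingredients come from earlier work. The converse is that of \cite{HC},
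in condensed form. Our channel inversion is a linear counterpart of the
alignment in \cite[Thm.~3 and App.~C]{HC}; scaled inversion to an integer
matrix is also used for broadcast channels in \cite{Silva}. Adding a multiple
of a modulus that the receiver later removes goes back to
Tomlinson--Harashima precoding \cite{Tomlinson,Harashima}. Expansions with
restricted digits, coded level by level, were used for interference channels
in \cite{CJS,JV}, following the deterministic model of \cite{ADT}. Our
contribution is the combination of these ideas into one scheme for the
Network-Coded CIC.

\subsection{Organization}

Section~\ref{sec:pre} fixes the model and proves two elementary lemmas.
Section~\ref{sec:CIC} contains the scheme and the GDoF theorem, whose proof is
completed in the Appendix. Section~\ref{sec:MIMO} treats multiple antennas,
and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

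{\it Notation:} Underlined symbols are row vectors, or matrices of such rows.
Logarithms are to base 2 unless indicated, and $j=\sqrt{-1}$. For a prime $p$
and $q=p^2$, the sum in $\FF_q$ is written $\oplus$. Taking coordinates in a
basis over $\FF_p$ gives a bijection
$\phi:\FF_q\to\{a+jb: a,b=0,\ldots,p-1\}$ with
\begin{equation}\label{eq:phi}
\phi(0)=0,\qquad \phi(u\oplus v)\equiv\phi(u)+\phi(v)\pmod p .
\end{equation}
We apply $\phi$ to vectors entrywise.

\subsection{Channel Model}

Over $n$ channel uses, receiver $k=1,2$ observes
\begin{equation}\label{eq:channel}
\yv_k=g_{k1}\xv_1+g_{k2}\xv_2+\zv_k ,
\end{equation}
where $\zv_k$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and
$\EE\|\xv_k\|^2\le n$. All nodes know the gains. Receiver $k$ wants the
message $\wv_k$. The messages are independent and uniform on $\FF_q^{r_k}$,
with rates $R_k=(r_k/n)\log q$, and the shorter one is padded with zeros.
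Transmitter 1 knows both, while transmitter 2 knows only
$\sv=\wv_1\oplus\wv_2$. As in \cite{HC}, the prime $p$ is a parameter of the
code. A rate pair is {\em achievable} if it is the limit of the rates of a
sequence of codes whose error probabilities vanish as $n\to\infty$.

For the GDoF, fix $\rho\ge0$ and a matrix $\Hm=[h_{ki}]\in\CC^{2\times2}$ with
non-zero entries, and let
\begin{equation}\label{eq:gains}
g_{kk}=h_{kk}\sqrt{\SNR},\qquad g_{ki}=h_{ki}\sqrt{\SNR^{\rho}}\quad(i\ne k).
\end{equation}
Let $\Dc_0(\rho)$ be the set of limits of $(R_1,R_2)/\log\SNR$ as
$\SNR\to\infty$, where $(R_1,R_2)$ is achievable at each $\SNR$. The GDoF
region $\Dc(\rho)$ is defined in the same way with time-sharing allowed, that
is, with convex combinations of achievable pairs. Each time slot then carries
its own pair of messages, padded and added separately.

\subsection{Linear Codes and Digit Expansions}

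Fix a prime $p\ge3$ and set
\begin{equation}\label{eq:R0}
Q=2p,\qquad R_0=\Big(1-\frac2p\Big)\log q-1>0 .
\end{equation}
The first lemma is a crude form of the Gilbert--Varshamov bound
\cite{Varshamov}.

\begin{lemma}\label{lem:GV}
For every $n$ there is a linear code in $\FF_q^n$ of dimension
$\kappa=\lfloor nR_0/\log q\rfloor$ that corrects any $n/p$ or fewer errors.
\end{lemma}

\begin{IEEEproof}
Take a maximal linear code whose non-zero words all have Hamming weight
greater than $2n/p$. Every $\vv\in\FF_q^n$ is within distance $2n/p$ of the
code, since otherwise $\vv$ could be adjoined to it. A Hamming ball of this
radius has at most $2^nq^{2n/p}$ points. The code therefore has at least
$q^n/(2^nq^{2n/p})=2^{nR_0}$ words, and we pass to a subcode.
\end{IEEEproof}

A {\em digit} is a Gaussian integer whose real and imaginary parts lie in
$\{-(p-1),\ldots,p-1\}$.

\begin{lemma}\label{lem:digits}
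Let $I\subset\ZZ$ be finite and non-empty. The numbers
$\sum_{\ell\in I}a_\ell Q^\ell$, where the $a_\ell$ are digits, have modulus
at most $Q^{1+\max I}$. Different digit strings give numbers at distance at
least $Q^{\min I}$.
\end{lemma}

\begin{IEEEproof}
The modulus is at most $\sqrt2\,(p-1)\,Q^{1+\max I}/(Q-1)\le Q^{1+\max I}$.
If two strings first differ at position $\ell$, counting upward, their values
differ by $Q^\ell$ times a Gaussian integer. This integer is non-zero, because
distinct digits are incongruent modulo $Q$.
\end{IEEEproof}

\section{Network-Coded Cognitive Interference Channel}\label{sec:CIC}

\subsection{An Achievable Rate Region}

Suppose that $g_{11}$, $g_{21}$ and $\Delta=g_{11}g_{22}-g_{12}g_{21}$ are
non-zero. Put $A=|\Delta|/\max_{k,i}|g_{ki}|$, and define the window of
receiver $k$ by
\begin{equation}\label{eq:window}
J_k=\Big\{\ell\in\ZZ:\; Q\le|g_{k1}|\,Q^\ell\le\frac{A}{2Q}\Big\}.
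\end{equation}

\begin{theorem}\label{thm:rate}
The rate pair $(N_1R_0,N_2R_0)$ is achievable for all integers $N_1,N_2\ge0$
such that
\begin{equation}\label{eq:N}
N_1\le|J_1|,\qquad N_2\le|J_2|,\qquad \min\{N_1,N_2\}\le|J_1\cap J_2| .
\end{equation}
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:N} we can choose $I_k\subseteq J_k$ with $|I_k|=N_k$, such that
the smaller set is contained in the larger. Let $\Gm$ generate the code of
Lemma~\ref{lem:GV}. Message $k$ consists of blocks
$\wv_{k,\ell}\in\FF_q^\kappa$, $\ell\in I_k$, so its rate tends to $N_kR_0$.
Both users list the labels of the smaller set first, in the same order.
Zero-padding then means that $\wv_{k,\ell}=\mathbf 0$ for $\ell\notin I_k$,
and transmitter 2 knows $\sv_\ell=\wv_{1,\ell}\oplus\wv_{2,\ell}$ for every
$\ell$.

\smallskip\noindent{\bf Encoding:}
\begin{itemize}
\item Let $\cv_{k,\ell}=\wv_{k,\ell}\Gm$, and define the digit vectors
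\begin{equation}\label{eq:digits}
\av_{1,\ell}=\phi(\cv_{1,\ell}),\qquad
\av_{2,\ell}=\phi(\cv_{1,\ell}\oplus\cv_{2,\ell})-\phi(\cv_{1,\ell}).
\end{equation}
By \eqref{eq:phi}, $\av_{k,\ell}\equiv\phi(\cv_{k,\ell})\pmod p$. Moreover,
$\av_{k,\ell}=\mathbf 0$ for $\ell\notin I_k$, since then
$\cv_{k,\ell}=\mathbf 0$.

\item Let $\tv_k=\sum_{\ell\in I_k}Q^\ell\av_{k,\ell}$. The channel inputs are
\begin{equation}\label{eq:inputs}
\xv_1=\frac{g_{11}g_{22}\,\tv_1+g_{12}g_{21}\,\tv_2}{\Delta},\qquad
\xv_2=-\frac{g_{11}g_{21}}{\Delta}\,(\tv_1+\tv_2).
\end{equation}
\end{itemize}
Transmitter 2 can form its input, because \eqref{eq:digits} and the linearity
of the code give
\[
\tv_1+\tv_2=\sum_{\ell\in I_1\cup I_2}Q^\ell\,\phi(\sv_\ell\Gm).
\]
By Lemma~\ref{lem:digits} and the upper bound in \eqref{eq:window}, every
entry of $g_{k1}\tv_k$ has modulus at most $A/2$. Hence every entry of $\xv_1$
and $\xv_2$ has modulus at most $A\max_{k,i}|g_{ki}|/|\Delta|=1$, and the
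power constraints hold.

\smallskip\noindent{\bf Decoding:}
Substituting \eqref{eq:inputs} into \eqref{eq:channel} gives
\begin{equation}\label{eq:outputs}
\yv_1=g_{11}\tv_1+\zv_1,\qquad \yv_2=-g_{21}\tv_2+\zv_2 .
\end{equation}
\begin{itemize}
\item At each time, receiver $k$ selects the digit string on $I_k$ whose
noiseless output is nearest to its observation. By Lemma~\ref{lem:digits} and
the lower bound in \eqref{eq:window}, these outputs are at least $Q=2p$ apart.
All digits are therefore correct whenever the noise sample $z$ has $|z|<p$.

\item For each $\ell\in I_k$, it reduces the $n$ estimated digits modulo $p$
and applies $\phi^{-1}$. The result agrees with $\cv_{k,\ell}$ at all times
with $|z|<p$. It then decodes the linear code.
\end{itemize}
We have $\PP(|z|\ge p)\le1/p^2<1/p$. By the law of large numbers, with
probability tending to one, at most $n/p$ of the noise samples have
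$|z|\ge p$. On this event Lemma~\ref{lem:GV} shows that every block of $\wv_k$
is recovered.
\end{IEEEproof}

\subsection{Generalized Degrees of Freedom}

Write $\mu=\max\{1,\rho\}$ and $\nu=\min\{1,\rho\}$. Part (b) of the following
theorem is \cite[Thm.~4]{HC}.

\begin{theorem}\label{thm:GDoF}
Let $\rho\ge0$, and assume $\det\Hm\ne0$ if $\rho=1$. Then
\begin{align*}
\text{(a)}\quad \Dc_0(\rho)&=\{(d_1,d_2):\ 0\le d_1,d_2\le\mu,\ \
\min\{d_1,d_2\}\le\nu\},\\
\text{(b)}\quad\ \Dc(\rho)&=\{(d_1,d_2):\ 0\le d_1,d_2\le\mu,\ \
d_1+d_2\le1+\rho\}.
\end{align*}
\end{theorem}

\begin{IEEEproof}
The Appendix gives the converse and evaluates Theorem~\ref{thm:rate} at high
SNR.
\end{IEEEproof}

\begin{remark}
Two conventions are left implicit in \cite[Thm.~4]{HC}, and neither can be
dropped. The first is $\det\Hm\ne0$ when $\rho=1$, which is a hypothesis of
\cite[Thm.~3]{HC}, used in the proof there. If it fails, the channel matrix
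has rank one, and even full cooperation yields only $d_1+d_2\le1$. The second
is time-sharing. The proof in \cite{HC} treats the two corner points, and part
(a) shows that for $\rho\ne1$ no point strictly between them is attained with
a single zero-padded pair of messages. \hfill$\lozenge$
\end{remark}

\begin{remark}
If $|g_{11}|>|g_{21}|$, the window $J_1$ lies lower than $J_2$. Extra blocks
of user 1 then occupy less significant digits than the shared blocks, and
extra blocks of user 2 occupy more significant ones. If $|g_{11}|<|g_{21}|$,
the roles are reversed. In this way one construction does the work of the
three schemes in \cite{HC}. \hfill$\lozenge$
\end{remark}

\section{Network-Coded CIC with Multiple Antennas}\label{sec:MIMO}

Now let every node have $M$ antennas, so that
$\Ym_k=\Fm_{k1}\Xm_1+\Fm_{k2}\Xm_2+\Zm_k$, with unit noise and total power
$\SNR$ at each transmitter. Assume that $\Fm_{11}$, $\Fm_{21}$ and the
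$2M\times2M$ matrix $\Fm=[\Fm_{ki}]$ are invertible. This holds almost surely
for i.i.d.\ continuously distributed gains. The scheme then also recovers
\cite[Thm.~8]{HC}.

\begin{corollary}
The Network-Coded CIC with $M$ antennas per node has $2M$ sum degrees of
freedom.
\end{corollary}

\begin{IEEEproof}
The upper bound is that of the point-to-point channel $\Fm$. For
achievability, split each message into $M$ parts. Encode the $m$-th parts as
in Theorem~\ref{thm:rate}, with $I_1=I_2=\{1,\ldots,N\}$, to obtain the $m$-th
rows of matrices $\Tm_1$ and $\Tm_2$. Transmitter 2 knows $\Tm_1+\Tm_2$. For a
constant $c>0$, let the inputs solve
\[
\Xm_1+\Fm_{11}^{-1}\Fm_{12}\Xm_2=c\,\Tm_1,\qquad
\Xm_1+\Fm_{21}^{-1}\Fm_{22}\Xm_2=-c\,\Tm_2 .
\]
This system is invertible, and subtracting the equations gives
$\Xm_2=c\,(\Fm_{11}^{-1}\Fm_{12}-\Fm_{21}^{-1}\Fm_{22})^{-1}(\Tm_1+\Tm_2)$,
which transmitter 2 can form. Receiver $k$ computes
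$c^{-1}\Fm_{k1}^{-1}\Ym_k$, which is $\pm\Tm_k$ plus noise. Choose $c$ so that
every noise entry has variance at most one. Each row is then decoded as
before, at rate $NR_0$. The transmit powers are $O(Q^{2N+2})$, so we may take
$N=\log_Q\sqrt{\SNR}-O(1)$. With $p$ chosen as in the Appendix,
\eqref{eq:L} gives $NR_0/\log\SNR\to1$ for each of the $2M$ rows.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:con}

We have derived the GDoF region of the Network-Coded CIC from channel
inversion, digit expansions and one linear code. The scheme is deterministic,
meets a peak power constraint, and uses a field whose size does not depend on
the block length. Its purpose is the high-SNR limit: the unused digit values
and the redundancy of the code cost $o(\log\SNR)$ bits, which is significant
at moderate SNR. The finite-SNR rate formulas of \cite{HC}, and its results on
coordination and two-hop networks, are separate statements that we have not
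addressed.

\appendix[Proof of Theorem~\ref{thm:GDoF}]

\subsection{Converse}

We follow \cite{HC}. Fano's inequality and the maximum-entropy property of the
Gaussian distribution give
\begin{equation}\label{eq:max}
R_k\le\log\big(1+2|g_{k1}|^2+2|g_{k2}|^2\big)=\mu\log\SNR+O(1),\qquad k=1,2 .
\end{equation}
Next, $\sv$ is uniform on $\FF_q^{\max\{r_1,r_2\}}$, and $(\wv_k,\sv)$
determines both messages. Hence
\[
H(\wv_k|\sv)=H(\wv_1,\wv_2)-H(\sv)=n\min\{R_1,R_2\}.
\]
Since $\xv_2$ is a function of $\sv$, Fano's inequality yields
\[
n\min\{R_1,R_2\}-o(n)\le I(\wv_k;\yv_k|\sv)
\le h(g_{k1}\xv_1+\zv_k)-h(\zv_k)\le n\log(1+|g_{k1}|^2).
\]
(Any shared randomness, such as a dither, can be added to the conditioning.)
Taking the better of $k=1,2$, we obtain
\begin{equation}\label{eq:min}
\min\{R_1,R_2\}\le\nu\log\SNR+O(1).
\end{equation}
The bounds \eqref{eq:max} and \eqref{eq:min} prove the converse of (a). They
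also give $R_1+R_2\le(1+\rho)\log\SNR+O(1)$, since $\mu+\nu=1+\rho$. This
inequality and \eqref{eq:max} are linear in the rates, so they are preserved
by time-sharing. This proves the converse of (b).

\subsection{Achievability}

Let $p$ be the largest prime not exceeding $\log\SNR$, and let
$L=\log_Q\sqrt{\SNR}$. As $\SNR\to\infty$ we have $p\to\infty$, $L\to\infty$
and
\begin{equation}\label{eq:L}
\frac{LR_0}{\log\SNR}=\frac{2(1-2/p)\log p-1}{2\log(2p)}\longrightarrow1 .
\end{equation}
By hypothesis, $\Delta=h_{11}h_{22}\SNR-h_{12}h_{21}\SNR^\rho$ has modulus
$\Theta(\SNR^{\mu})$, and so $A=\Theta(\SNR^{\mu/2})$. By \eqref{eq:window},
$J_1$ and $J_2$ are the sets of integers in two intervals of the same length
$\log_Q(A/2)-2=\mu L+O(1)$. These intervals are shifted from each other by
$\big|\log_Q|g_{11}/g_{21}|\big|=(\mu-\nu)L+O(1)$. Therefore
\[
|J_1|,\,|J_2|=\mu L+O(1),\qquad |J_1\cap J_2|=\nu L+O(1).
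\]
For any $(d_1,d_2)$ in the set of part (a), we can thus satisfy \eqref{eq:N}
with integers $N_k=d_kL-O(1)\ge0$. Theorem~\ref{thm:rate} and \eqref{eq:L}
show that $(d_1,d_2)\in\Dc_0(\rho)$, which proves (a). That set is the union
of the rectangles $[0,\mu]\times[0,\nu]$ and $[0,\nu]\times[0,\mu]$. Its
convex hull is the set in (b), which is therefore achieved by time-sharing.
\hfill\IEEEQED

\end{document}
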